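# The Hecke spectrum of Ehrhart coefficients for reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhart coefficients are known to be eigenfunctions of the spherical Hecke algebras of $\mathrm{GL}_d$ and $\mathrm{GSp}_{2n}$. We extend this to every split reductive subgroup of $\mathrm{GL}_d$ containing the scalars. At almost all primes, the Satake parameters of the $\ell$th coefficient, $0<\ell<d$, form an explicit irreducible variety, and the known cases are those in which it is a point. At every hyperspecial prime, and without assuming that the group is split, we classify the groups for which the coefficients are eigenfunctions. We also determine all linear relations among Ehrhart coefficients taken with respect to different lattices.

## 1. Introduction

### Setting

Let $\Lambda\subset\mathbb Q^d$ be a lattice and $P$ a rational polytope. For sufficiently divisible $t$, the number $|tP\cap\Lambda|$ is a polynomial in $t$. Write $c_\ell^\Lambda(P)$ for its coefficient of $t^\ell$.

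Fix a prime $p$. Let $L=\mathbb Z_p^d$, and let $\|\cdot\|$ be the maximum norm on $\mathbb Q_p^d$. Let $G\subset\mathrm{GL}_d$ be a closed reductive $\mathbb Z_p$-subgroup scheme with connected fibres that contains the scalars. A connected reductive $\mathbb Q$-subgroup containing the scalars gives such a scheme for almost all, that is, all but finitely many, $p$.

Put $K=G(\mathbb Z_p)$ and let $\mathcal H$ be the complex Hecke algebra of $(G(\mathbb Q_p),K)$. A double coset $\tau=\bigsqcup Kg_i$ acts on left $K$-invariant functions on $G(\mathbb Q_p)$ or on $\mathbb Q_p^d$ by
$$(\tau\varphi)(x)=\sum_i\varphi(g_ix).$$
In particular it acts, through the variable $g$, on
$$c_\ell(g,P)=c_\ell^{\Lambda_g}(P),\qquad \Lambda_g=g^{-1}L\cap\mathbb Z[1/p]^d .$$
For an integer matrix $g$ of $p$-power determinant, this is the $\ell$th Ehrhart coefficient of $gP$. An identity $\tau c_\ell=0$ means that it holds for all $g$ and $P$.

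Choose over $\mathbb Z_p$ a Borel subgroup $B=TN$ whose torus $T$ contains a maximal split torus $S$. Put $X=X_*(S)$. By the Iwasawa decomposition we may take $g_i\in\gamma_i(p)N(\mathbb Q_p)$ with $\gamma_i\in X$. By Satake's theorem [Ca, §4], the map $\tau\mapsto\sum[\gamma_i]$ embeds the ring $\mathcal H$ in $\mathbb C[X]$, and $\mathbb C[X]$ is finite over $\mathcal H$.

Thus each unramified character $\chi$ of $S(\mathbb Q_p)$ gives a character
$$\sigma_\chi(\tau)=\sum_i\chi(\gamma_i(p))$$
of $\mathcal H$. The map $\chi\mapsto\sigma_\chi$ is a finite morphism, so it is closed and preserves dimension.

The *spectrum* $\operatorname{Spec}\varphi$ is the variety of characters of $\mathcal H$ that vanish on the annihilator of $\varphi$. The spectrum of a nonzero eigenfunction is one point.

### Known results

Gunnells and Rodriguez Villegas [GRV] proved that $c_\ell$ is an eigenfunction for $\mathrm{GL}_d$. The main theorem of Alfes, Maglione and Voll [AMV1, Theorem A], proved in full in [AMV2], says that $c_\ell$ is an eigenfunction for $\mathrm{GSp}_{2n}$, with Satake parameters
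$$(p^\ell,p,\dots,p^{n-1},p^{n-\ell}).$$
The accompanying generating functions and reciprocity laws were generalized in [MV] and [AB]. Lattice-point counts of translates are studied in [FH]. To my knowledge, the Hecke action on $c_\ell$ has been determined only for $\mathrm{GL}_d$ and $\mathrm{GSp}_{2n}$.

### New results

Suppose that $G$ is split and $E$ is a representation of $G$. A *semi-invariant of weight $\mu$* is a nonzero polynomial $\Delta$ on $E$ with $\Delta(bx)=\mu(b)\Delta(x)$ for $b\in B$. Let $\mathfrak X(E)\subset X^*(T)$ be the group generated by these weights.

For $\mu=\sum s_j\mu_j\in X^*(T)\otimes\mathbb C$, put $|\mu|=\prod|\mu_j|_p^{s_j}$. Define the linear form $\deg$ by $\mu(t\cdot\mathrm{Id})=t^{\deg\mu}$.

**Theorem 1.** *Let $G\subset \mathrm{GL}(V)$, $V=\mathbb Q^d$, be any split connected reductive $\mathbb Q$-group containing the scalars. For almost all $p$ and all $0<\ell<d$,*
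$$\operatorname{Spec}c_\ell=\bigl\{\sigma_\chi:\ \chi=|\det|^{-1}|\mu|^{-1},\ \ \mu\in\mathfrak X(V)\otimes\mathbb C,\ \ \deg\mu=\ell-d\bigr\}.$$
*This variety is irreducible of dimension $r=\operatorname{rank}\mathfrak X(V)-1$.*

The known semi-invariants (see [HU]) give the following values.

| $G$ and $V$ | $r$ |
|---|---|
| $\mathrm{GL}_d$ or $\mathrm{GSp}_d$ | $0$ |
| connected orthogonal similitudes, $d\ge3$ | $1$ |
| $\mathbb G_m\cdot G_2$, $d=7$ | $1$ |
| $\mathbb G_m\cdot E_6$, $d=27$ | $2$ |
| image of $\mathrm{GL}_a\times\mathrm{GL}_b$ on $a\times b$ matrices | $\min(a,b)-1$ |

The next theorem holds at every prime and includes non-split groups. If $S$ consists of scalars, then $G(\mathbb Q_p)=p^{\mathbb Z}K$ and the Hecke action is just dilation, so we exclude that case.

**Theorem 2.** *Let $p$ be any prime and let $G$ be as in the Setting, with $S$ not scalar. The following are equivalent.*

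1. *Every $c_\ell$, $0\le \ell\le d$, is a Hecke eigenfunction.*
2. *For some $0<\ell<d$, the space $\mathcal Hc_\ell$ is finite-dimensional.*
3. *There are an unramified extension $F/\mathbb Q_p$ and an identification $\mathbb Q_p^d=F^m$, $m\geq2$, under which the derived group of $G_{\mathbb Q_p}$ is $\operatorname{Res}_{F/\mathbb Q_p}\mathrm{SL}_m$ or $\operatorname{Res}_{F/\mathbb Q_p}\mathrm{Sp}_m$.*
4. *$K$ is transitive on $\mathbb P^{d-1}(\mathbb Q_p)$.*

*In that case $\bigsqcup Kg_i$ has eigenvalue $\sum_i\|g_iu\|^{-\ell}$, for any primitive $u\in L$. For $\mathrm{GSp}_{2n}(F)$, with residue field of order $q$, the parameters in the normalization of [AMV1] are*
$$(p^\ell,q,\dots,q^{n-1},q^np^{-\ell}).$$

For $F=\mathbb Q_p$, the implication (3)⇒(1) and the parameter formula recover the eigenfunction theorems of [GRV] and [AMV1, AMV2].

Both theorems use the following result. Let $\operatorname{len}_\Lambda(v)$ be the positive rational number $t$ such that $v/t$ is primitive in $\Lambda$.

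**Theorem 3.** *Let $0<\ell<d$. For a formal complex combination $\sum a_i[\Lambda_i]$ of lattices in $\mathbb Q^d$, the following are equivalent.*

* *(a) $\sum a_ic_\ell^{\Lambda_i}(P)=0$ for all full-dimensional lattice polytopes $P$.*
* *(b) $\sum a_i\operatorname{len}_{\Lambda_i}(v)^\ell=0$ for all $v\in\mathbb Q^d\setminus0$.*
* *(c) The combination lies in the span of the elements*
$$[t^{-1}\Lambda]-t^\ell[\Lambda]\qquad\text{and}\qquad\sum_{\Lambda'\subsetneq\Lambda\subsetneq\Lambda''}[\Lambda]-[\Lambda'']-p[\Lambda'],$$
*where $t\in\mathbb Q_{>0}$, $p$ is any prime, and $\Lambda''/\Lambda'\cong(\mathbb Z/p)^2$.*

Theorem 1 determines the annihilator of $c_\ell$ up to radical. I do not claim it at the excluded primes or for non-split groups.

## 2. Proof of Theorem 3

Condition (a) extends to all rational polytopes. Homogeneity allows us to clear denominators. A polytope $P$ of lower dimension is the intersection of the prisms $P+[0,w]$ and $P+[-w,0]$, with $w$ transverse to $P$, and their union is a prism. So inclusion–exclusion and induction on the codimension apply.

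Let $\mathcal F$ be the span of the indicator functions $1_\Lambda$. The rules $1_\Lambda\mapsto c_\ell^\Lambda(P)$ and $1_\Lambda\mapsto\operatorname{len}_\Lambda(v)^\ell$ define linear functionals on $\mathcal F$. The first extracts a coefficient of $\sum_{x\in tP}h(x)$. The second is well defined because indicators of distinct lattices in the line $\mathbb Qv$ are linearly independent. Both vanish on
$$\mathcal D=\operatorname{span}\{h(t\,\cdot)-t^\ell h:\ h\in\mathcal F,\ t\in\mathbb Q_{>0}\}.$$
The elements of the second kind in (c) have zero indicator function. Hence (c) implies (a) and (b).

Conversely, the elements of the second kind span all combinations with zero indicator function. (This is familiar from Brauer relations; compare [Bo].) To see it, choose a lattice $\Lambda_0$ contained in all the lattices involved. If $\Lambda''/\Lambda_0$ is not cyclic, it has a quotient $(\mathbb Z/p)^2$, and the relation replaces $[\Lambda'']$ by smaller lattices containing $\Lambda_0$. Eventually all quotients by $\Lambda_0$ are cyclic. Indicators of distinct finite cyclic subgroups are linearly independent, as one sees by evaluating at a generator of a maximal one.

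It remains to show that each of (a) and (b) forces $h=\sum a_i1_{\Lambda_i}$ into $\mathcal D$.

**A normal form.** This step follows the pattern of Kubert's universal distribution [Ku]. For a finite cyclic subgroup $C\subset\mathbb Q^d/\mathbb Z^d$, let $e_C$ be the indicator of the vectors whose class generates $C$. It lies in $\mathcal F$ by Möbius inversion. After dilation, $h$ is a combination of the $e_C$. For a prime $p$,
$$p^\ell e_C\equiv e_C(p\,\cdot)=\sum_{pC'=C}e_{C'}\pmod{\mathcal D}.$$
Each $C'$ in the sum has order $p|C|$, except that $C$ itself occurs when $p\nmid|C|$. Since $p^\ell\ne1$, we can solve for $e_C$. Repeating this, we may assume
$$h=\sum_{|C|=m}a_Ce_C$$
for a single integer $m>1$. We show that $h=0$.

**Assume (b).** Given $C$, choose a primitive $v\in\mathbb Z^d$ such that $v/m$ generates $C$. Only the term $a_Ce_C$ can be nonzero on $\mathbb Qv$. By Möbius inversion, the length functional takes the value $a_Cm^\ell\prod_{p\mid m}(1-p^{-\ell})$. Thus $a_C=0$.

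**Assume (a).** Regard $h$ as a function on $A=m^{-1}\mathbb Z^d/\mathbb Z^d\cong(\mathbb Z/m)^d$. It is supported on primitive vectors and is invariant under multiplication by units.

Apply (a) to an $\ell$-dimensional polytope in a rational $\ell$-dimensional linear subspace $U$. The resulting leading coefficient is a positive volume times the sum of $h$ over the image of $U\cap m^{-1}\mathbb Z^d$ in $A$. Every free summand of $A$ of rank $\ell$ is such an image, since $\mathrm{SL}_d(\mathbb Z)\to\mathrm{SL}_d(\mathbb Z/m)$ is onto. So $h$ sums to zero on every such summand.

Fix a surjective linear form $\xi:A\to\mathbb Z/m$ and a divisor $k$ of $m$. Put $A_k=\{x:\xi(x)\equiv0\bmod k\}$. In suitable coordinates, the stabilizer of $A_k$ in $\mathrm{GL}(A)$ contains the preimage of $\mathrm{GL}_{d-1}(\mathbb Z/k)\times1$. It is therefore transitive on the primitive vectors of $A$ lying in $A_k$. Each of these vectors thus lies in the same number of free rank-$\ell$ summands of $A$ contained in $A_k$. That number is positive because $\ell<d$. Hence $\sum_{A_k}h=0$.

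The push-forward $\xi_*h$ is now a unit-invariant function on $\mathbb Z/m$ that sums to zero on every subgroup. So $\xi_*h=0$. Every character of $A$ factors through some $\xi$, and Fourier inversion gives $h=0$. ∎

Write $\nu_\ell(x)=\|x\|^{-\ell}$ for $x\neq0$. Let $\mathcal S$ be the space of locally constant, compactly supported functions on $\mathbb Q_p^d$.

**Lemma 4.** *Let $0<\ell<d$ and $\tau\in\mathcal H$. If $\tau c_\ell=0$, then $\tau\nu_\ell=0$, and*
$$\tau1_L=\varphi-p^{-\ell}\varphi(p\,\cdot)\quad\text{for some }\varphi\in\mathcal S.$$

*Proof.* For primitive $v\in\mathbb Z^d$ we have $\operatorname{len}_{\Lambda_g}(v)=\|gv\|^{-1}$. Such vectors are dense among the primitive vectors of $L$. Theorem 3 therefore gives $\tau\nu_\ell=0$.

Put $h=\tau1_L$. For $x\ne0$,
$$\sum_{j\in\mathbb Z}p^{-j\ell}h(p^jx)=(1-p^{-\ell})^{-1}(\tau\nu_\ell)(x)=0 .$$
Define $\varphi(x)=\sum_{j\ge0}p^{-j\ell}h(p^jx)$. It is invariant under translation by any lattice that leaves $h$ invariant. For large $\|x\|$ it equals the full sum, and so vanishes. Thus $\varphi\in\mathcal S$, and $h=\varphi-p^{-\ell}\varphi(p\,\cdot)$. ∎

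## 3. Proof of Theorem 2

**Lemma 5.** *Let $W$ be an irreducible representation of a split reductive group in characteristic zero, with highest weight $\kappa$. Suppose that $\alpha=\kappa-w_0\kappa$ is a root. Then exactly one simple factor acts nontrivially on $W$. Its image is $\mathrm{SL}(W)$ or $\mathrm{Sp}(W)$, and its highest root is $\alpha$.*

*Proof.* Both $\kappa$ and $-w_0\kappa$ are dominant. So $\alpha$ is dominant, and $\kappa$ vanishes on the coroots of the factors not containing $\alpha$. The Dynkin labels of $\alpha$ have even sum, namely twice the sum for $\kappa$.

By the tables of root systems, a dominant root is a fundamental weight, except for the highest roots $\varpi_1+\varpi_k$ of $A_k$ and $2\varpi_1$ of $C_k$. Hence $W$ is the standard representation of such a factor, or its dual. ∎

In this section $V=\mathbb Q_p^d$ and $\mathfrak g=\operatorname{Lie}G_{\mathbb Q_p}$. The implication (1)⇒(2) is clear.

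### (3)⇒(4)

The group $G(\mathbb Q_p)$ is transitive on lines. The subgroup $S(\mathbb Q_p)N(\mathbb Q_p)$ fixes a line. By the Iwasawa decomposition, $K$ is transitive on lines.

### (4)⇒(1), and the eigenvalues

This is a uniform version of the counting argument in [GRV, AMV2]. Fix a primitive $u\in L$ and write $\|g_iu\|=p^{-k_i}$. Then
$$\sum_i1_L(g_ix)=\sum_i1_L(p^{k_i}x),$$
because both sides are $K$-invariant and they agree on $\mathbb Q_pu$. Replace $x$ by $gx$, sum over $x\in tP\cap\mathbb Z[1/p]^d$, and extract the coefficient of $t^\ell$. This gives $\tau c_\ell=(\sum_ip^{\ell k_i})c_\ell$.

For $\mathrm{GSp}_{2n}(F)$, choose coset representatives
$$\begin{pmatrix}p^\delta D^{-\mathrm t}&*\\0&D\end{pmatrix}$$
with $D$ upper triangular with diagonal $p^{\delta_1},\dots,p^{\delta_n}$. The Satake map used in [AMV1] sends such a coset to $x_0^\delta\prod_i(x_iq^{-i})^{\delta_i}$. The representative multiplies the $n$th basis vector by $p^{\delta-\delta_n}$, so it contributes $p^{\ell(\delta-\delta_n)}$ to the eigenvalue. This is the value of that monomial at the stated parameters.

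### (2)⇒(3)

Choose $\gamma_0\in X$ that is positive on the roots of $N$ and separates the weights of $S$ on $V$. Let $\lambda$ be the weight on which $\gamma_0$ is smallest, and let $\pi:V\to V_\lambda$ be the weight projection. Then $V\ne V_\lambda$, $\pi(L)\subset L$, and $\pi\circ n=\pi$ for $n\in N$. The opposite Borel subgroup $B^-$ preserves $V_\lambda$.

Fix primitive vectors $v,u\in L$, where $v\in V_\lambda$ and $u$ is an $N$-fixed vector of some $S$-weight $\kappa\ne\lambda$.

**Step 1. There is $n\in N(\mathbb Q_p)$ with $nv+u/p\in L$.**

The orbit $O=N(\mathbb Q_p)v$ is an orbit of a unipotent group. It is therefore closed and carries an invariant Radon measure of full support. For $h$ in the span of the functions $\nu_\ell\circ g$, put
$$J(h)=\int_O\bigl(h(x)-h(x+u/p)\bigr)\,dx .$$
Both arguments project to $v$, so the integrand is continuous. It vanishes for large $x$ by the ultrametric inequality. Since $u$ is $N$-fixed, $J$ is $N$-invariant.

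Define $\Phi(\gamma)=J(\nu_\ell\circ\gamma(p))$ for $\gamma\in X$. Suppose that $\tau c_\ell=0$ and that $\tau$ has image $\sum a_i[\gamma_i]$ in $\mathbb C[X]$. Lemma 4 and $N$-invariance give
$$\sum_i a_i\Phi(\gamma+\gamma_i)=J\bigl((\tau\nu_\ell)\circ\gamma(p)\bigr)=0 .$$
By (2), the annihilator of $c_\ell$ has finite codimension in $\mathcal H$. Since $\mathbb C[X]$ is finite over $\mathcal H$, the translates of $\Phi$ span a finite-dimensional space. Translation by $\gamma_0$ is invertible on this space. So the sequence $(\Phi(k\gamma_0))_{k\in\mathbb Z}$ satisfies a linear recurrence with nonzero extreme coefficients.

For $\gamma=k\gamma_0$ with $k\ge2$, and for $x\in O$,
$$\|\gamma(p)x\|\ge p^{-\langle\lambda,\gamma\rangle}>p^{1-\langle\kappa,\gamma\rangle}=\|\gamma(p)u/p\| .$$
Thus $\Phi(k\gamma_0)=0$ for $k\ge2$. The recurrence gives $\Phi(0)=0$.

On $O$, the norms of $x$ and $x+u/p$ are either equal or both in $\{1,p\}$. Hence
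$$0=\Phi(0)=(1-p^{-\ell})\bigl(\operatorname{vol}(O\cap L)-\operatorname{vol}\{x\in O:x+u/p\in L\}\bigr).$$
The first volume is positive, so the second is positive too.

**Step 2. We have $\pi(\mathfrak gu)=V_\lambda$.**

Put $z=-p\,nv$. Then $z\equiv u\pmod {pL}$ and $\pi(z)=-pv$. The Iwasawa decomposition for $B^-$ gives $z=kv'$, with $k\in K$ and $v'\in V_\lambda$ primitive.

Lift the Bruhat decomposition of $k\bmod p$, using smoothness. This gives $k=k_1n_0wb$, where $k_1\equiv1\pmod p$, $n_0\in N(\mathbb Z_p)$, $b\in B^-(\mathbb Z_p)$, and $w\in K$ normalizes $S$. Put $z'=n_0wbv'$, so that $z'\equiv u\pmod{pL}$.

The vector $wbv'$ is a primitive weight vector. So $\pi(z')=\pi(wbv')$ is either primitive or zero. Since $\pi(u)=0$, it is zero.

Write $k_1=1+pY$. Then $Y\bmod p$ lies in $\operatorname{Lie}(G)\otimes\mathbb F_p$. Applying $\pi$ to $z=z'+pYz'$ gives
$$-v=\pi(Yz')\equiv\pi(Yu)\pmod{pL}.$$
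The primitive vector $v\in V_\lambda$ was arbitrary. Nakayama's lemma proves the claim.

**Step 3. Identification of $G$.**

Decompose $V$ into irreducible $\mathbb Q_p$-representations. A summand not contained in $V_\lambda$ contains a vector $u$ as above, and so contains $V_\lambda$ by Step 2. There is at least one such summand. Any other summand meets $V_\lambda$ trivially, so it too would contain $V_\lambda$, which is impossible. Hence $V$ is irreducible.

Write $V\otimes\overline{\mathbb Q}_p=V_1\oplus\dots\oplus V_f$ with $V_i$ irreducible, of highest weight $\kappa_i$ and lowest weight $\lambda_i$. The $\lambda_i$ are Galois conjugate, so they all restrict to $\lambda$ on $S$. Thus $V_\lambda\otimes\overline{\mathbb Q}_p$ is the sum of the $f$ lowest weight lines.

The vector $u$ lies in the sum of the highest weight lines, and $\pi(\operatorname{Lie}(T)u)=0$. A root vector $Y_\alpha$ can have $\pi(Y_\alpha u)\ne0$ only if $\alpha=\lambda_i-\kappa_i$ for some $i$. Since $\dim\pi(\mathfrak gu)=f$, the differences $\kappa_i-\lambda_i$ must be $f$ distinct roots.

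By Lemma 5 they are the highest roots of distinct simple factors. Since $V$ is faithful, the derived group over $\overline{\mathbb Q}_p$ is a product of groups $\mathrm{SL}(V_i)$ or $\mathrm{Sp}(V_i)$, one for each $i$. Galois permutes these factors transitively.

In particular the $V_i$ are pairwise non-isomorphic. So the division algebra $F=\operatorname{End}_G(V)$ is a field of degree $f$, and the $V_i$ are its eigenspaces. It is unramified because $G$ splits over an unramified extension.

Identify $V$ with $F^m$. In the special linear case, (3) now follows. In the symplectic case, Galois descent shows that the $F$-bilinear alternating forms invariant under the derived group form an $F$-line. A generator identifies the derived group with $\operatorname{Res}_{F/\mathbb Q_p}\mathrm{Sp}_m$. ∎

## 4. The spectrum of the indicator of a lattice

In this section $G$ is any split connected reductive $\mathbb Q$-group and $E$ is any representation of it over $\mathbb Q$, with a fixed lattice. We need the following result [BLV], [Kn, §2].

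**Local structure theorem.** *Let $\Delta$ be a semi-invariant on $E$. Let $Q=MR\supset B$ be the stabilizer of the line spanned by $\Delta$, with Levi subgroup $M\supset T$ and unipotent radical $R$. Let $\mathfrak r^-$ be the Lie algebra of the opposite radical, and put*
$$\Sigma=\{x:\ \Delta(x)\ne0,\ (Y\Delta)(x)=0\text{ for all }Y\in\mathfrak r^-\}.$$
*Then $\Sigma$ is $M$-stable, and the action map $R\times\Sigma\to\{\Delta\ne0\}$ is an isomorphism.*

This isomorphism is defined over $\mathbb Q$, and hence over $\mathbb Z_p$ for almost all $p$. Write $\delta_Q(m)=|\det(\operatorname{Ad}m|_{\operatorname{Lie}R})|$. Integrals below are over $\mathbb Q_p$-points, with $\mathbb Z_p$-points of volume one.

We also use two elementary facts.

**(E)** If a functional $Z$ satisfies $Z(\varphi\circ b)=\chi(b)Z(\varphi)$ for $b\in B(\mathbb Q_p)$, with $\chi$ unramified, then $Z(\tau\varphi)=\sigma_\chi(\tau)Z(\varphi)$ for $K$-invariant $\varphi$.

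**(Z)** The Zariski closure of a nonempty subsemigroup of a torus is a subgroup. In particular, for a submonoid $\Gamma\subset X^*(T)$, the characters $|\mu|^{-1}$ with $\mu\in\Gamma$ are dense in the torus $\{|\mu|:\mu\in\mathbb Z\Gamma\otimes\mathbb C\}$. Its dimension is $\operatorname{rank}\mathbb Z\Gamma$.

The next proposition parallels Sakellaridis's description of the unramified spectrum of spherical varieties [Sa]. Here $E$ need not be spherical.

**Proposition 6.** *For almost all $p$, we have $\tau1_{E(\mathbb Z_p)}=0$ if and only if $\sigma_\chi(\tau)=0$ for all $\chi$ in*
$$\mathcal Y_E=\{|{\det}_E|^{-1}|\mu|^{-1}:\mu\in\mathfrak X(E)\otimes\mathbb C\}.$$
*Hence $\operatorname{Spec}1_{E(\mathbb Z_p)}=\sigma(\mathcal Y_E)$, and its dimension is $\operatorname{rank}\mathfrak X(E)$.*

*Proof.* Write $\mathbf 1=1_{E(\mathbb Z_p)}$ and $\mathfrak X=\mathfrak X(E)$. For a semi-invariant $\Delta$ of weight $\mu$, the zeta integral $\int\varphi|\Delta|\,dx$ satisfies (E) with $\chi=|\det_E|^{-1}|\mu|^{-1}$. It is positive on $\mathbf 1$. Together with (Z), this proves "only if".

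For the converse, let $\Delta$ be a product of semi-invariants whose weights generate $\mathfrak X$, and apply the local structure theorem. The weights of the factors are antidominant, and the coroots of $M$ annihilate their sum. So these coroots annihilate $\mathfrak X$.

Every highest weight of the $M$-module $\mathbb Q[\Sigma]=\mathbb Q[E][1/\Delta]^R$ lies in $\mathfrak X$. This module is therefore a sum of characters from $\mathfrak X$. Consequently $N\cap M$ fixes $\Sigma$ pointwise, and so does $\gamma(p)$ for $\gamma\in\mathfrak X^\perp\subset X$. Taking determinants on the tangent space to $E$ at a point of $\Sigma$ gives
$$|{\det}_E\,\gamma(p)|=\delta_Q(\gamma(p))\qquad(\gamma\in\mathfrak X^\perp).$$

Suppose that $\sigma_\chi(\tau)=0$ on $\mathcal Y_E$, and put $\varphi=\tau\mathbf 1$. We first show that
$$\int_R\varphi(rx)\,dr=0\qquad\text{whenever }\Delta(x)\neq0.\tag{$*$}$$
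The integral converges because $r\mapsto rx$ is a closed embedding. We may assume $x\in\Sigma$. By the preceding paragraph,
$$I(\gamma)=|{\det}_E\,\gamma(p)|\;\delta_Q(\gamma(p))^{-1}\int_R\mathbf 1(r\gamma(p)x)\,dr$$
depends only on $\gamma$ modulo $\mathfrak X^\perp$.

Let $\sum a_i[\gamma_i]$ be the image of $\tau$ in $\mathbb C[X]$. Since $N\cap M$ fixes $x$ and preserves the measure on $R$, the integral in $(*)$ equals
$$\sum_i a_i|{\det}_E\,\gamma_i(p)|^{-1}I(\gamma_i).$$
The hypothesis says that $\sum a_i|\det_E\gamma_i(p)|^{-1}[\gamma_i]$ is zero in $\mathbb C[X/\mathfrak X^\perp]$. This proves $(*)$.

We now deduce $\varphi=0$ by a support argument. Choose $h_1=1,h_2,\dots,h_s\in G(\mathbb Q)$ such that the $\Delta\circ h_j$ form a basis of the $G$-module $W$ generated by $\Delta$. Evaluation is an equivariant map $\Psi:E\to W^*$ with coordinates $\Delta(h_jx)$.

Apply the local structure theorem to $\Delta$ viewed as a linear form on $W^*$. The parabolic subgroup is again $Q$, and the slice is a cone. Projection to $R$ is therefore an $R$-equivariant morphism
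$$\rho:\{w\in W^*:w(\Delta)\neq0\}\to R$$
that is invariant under scaling. For almost all $p$, every $h_j$ lies in $K$, and $\rho$ maps integral points with $w(\Delta)=1$ into $R(\mathbb Z_p)$. These conditions do not depend on $\tau$.

Suppose $\varphi\ne0$. Its support is compact, open and $K$-stable. Choose $x$ in the support with $|\Delta(x)|$ maximal; then $\Delta(x)\neq0$. If $rx$ lies in the support, so do all the $h_jrx$. Hence $\Psi(rx)/\Delta(x)$ is integral, with first coordinate $1$. It follows that $r\rho(\Psi(x))\in R(\mathbb Z_p)$. Comparing with the case $r=1$ gives $r\in R(\mathbb Z_p)$.

The integral in $(*)$ therefore equals $\varphi(x)\ne0$, a contradiction. ∎

In particular, every $\tau$ that vanishes on $\sigma(\mathcal Y_V)$ annihilates the whole Ehrhart polynomial.

## 5. Proof of Theorem 1

Decompose $V$ into irreducible summands. Let $v$ be a lowest weight vector of one of them, of weight $\lambda$. Let $y$ be the linear form with $y(v)=1$ that vanishes on the other weight spaces of this summand and on all other summands. It is a semi-invariant of weight $\lambda$, and $\deg\lambda=1$.

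### The upper bound

If $\tau1_L=0$, then $\tau c_\ell=0$. Also, the coset $Kp$ acts on $c_\ell$ by $p^\ell$. By Proposition 6, every point of $\operatorname{Spec}c_\ell$ is therefore $\sigma_\chi$ with
$$\chi=|\det|^{-1}|\mu|^{-1},\qquad \mu\in\mathfrak X(V)\otimes\mathbb C,\qquad p^{d+\deg\mu}=p^\ell .$$
Adding an integer multiple of $2\pi i\lambda/\log p$ to $\mu$ does not change $\chi$. So we may take $\deg\mu=\ell-d$.

Thus $\operatorname{Spec}c_\ell$ lies in the set described in the theorem. That set is the image of a coset of an $r$-dimensional torus under a finite morphism. It is closed and irreducible of dimension $r$. It remains to prove
$$\dim\operatorname{Spec}c_\ell\ge r .$$

If $G$ is $\mathrm{GL}_d$ or a symplectic similitude group of $V$, then $N$ is transitive on each hyperplane $y=c\ne0$. So $\mathfrak X(V)=\mathbb Z\lambda$ and $r=0$. The spectrum is nonempty because $c_\ell\ne0$, and we are done. Assume from now on that $G$ is neither of these groups.

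The zeta integrals of Section 4 cannot be used directly, because $\deg\mu=\ell-d$ is negative. We use a partial Fourier transform to produce convergent integrals of every degree.

### Step 1. An auxiliary representation

Apply the local structure theorem to $y$, with parabolic subgroup $Q=MR$. Its slice is
$$\Sigma=\{cv+x:\ c\ne0,\ x\in V'\},\qquad V'=\{x:y(\mathfrak gx)=0\}.$$
Both $\mathbb Qv$ and $V'$ are $M$-stable.

The space $V'$ contains a highest weight vector $u$ of $G$, of weight $\kappa$ say. If $V$ is reducible, take $u$ in another summand. If $V$ is irreducible and its highest weight vector were not in $V'$, then $\kappa-\lambda$ would be a root. Lemma 5 and Schur's lemma would then put $G$ among the excluded groups.

Let $U$ be the $M$-module generated by $u$. The group $R$ fixes $U$ pointwise. Choose an $M$-decomposition $V'=V''\oplus U$, and put
$$E=\mathbb Qv\oplus V''\oplus U,\qquad \widetilde E=\mathbb Qv\oplus V''\oplus U^*.$$
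Give the subspaces of $V$ their induced lattices, and give $U^*$ the dual lattice. Exclude finitely many $p$, so that:

* these decompositions and the local structure isomorphism hold over $\mathbb Z_p$;
* $u$ and $v$ are primitive in $L$;
* Proposition 6 applies to $(M,E)$ and to $(M,\widetilde E)$.

We claim that
$$\operatorname{rank}\mathfrak X_M(\widetilde E)=r+1.\tag{1}$$
First, $\mathbb Q[V][1/y]^R=\mathbb Q[E][1/c]$, so $\mathfrak X_M(E)=\mathfrak X_G(V)$.

Next, fix an additive character $\psi$ of $\mathbb Q_p$ with kernel $\mathbb Z_p$. The Fourier transform along $U$ is bijective and sends $1_{E(\mathbb Z_p)}$ to $1_{\widetilde E(\mathbb Z_p)}$. It intertwines the $M$-actions up to the unramified character $|\det_U|^{-1}$. The spectra of these two indicators therefore have the same dimension. Proposition 6 now gives (1).

### Step 2. Eigenfunctionals

For $\varphi\in\mathcal S$ and $(c,x,\xi)\in\widetilde E(\mathbb Q_p)$ with $c\ne0$, define
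$$\widetilde\varphi(c,x,\xi)=\int_R\int_U\varphi\bigl(n(cv+x+w)\bigr)\,\psi(\xi(w))\,dw\,dn .$$
This transform has three properties.

**(i) Equivariance.** Replacing $\varphi$ by $\varphi\circ n$, with $n\in R$, does not change $\widetilde\varphi$. For $m\in M$, a change of variables gives
$$\widetilde{\varphi\circ m}=\delta_Q(m)^{-1}|{\det}_Um|^{-1}\,\widetilde\varphi\circ m .$$

**(ii) Growth.** There are $A$, independent of $\varphi$, and $C$, depending on $\varphi$, such that on the support of $\widetilde\varphi$
$$|c|\le C,\qquad\|\xi\|\le C,\qquad\|x\|\le C|c|^{-A},\qquad|\widetilde\varphi|\le C|c|^{-A}.$$
Indeed, $c$, $x$, $w$ and the exponential coordinates of $n$ are fixed elements of $\mathbb Q[V][1/y]$, evaluated on the compact support of $\varphi$, with $c=y$. The bound on $\xi$ holds because $R$ fixes $U$ and $\varphi$ is invariant under translation by a lattice in $U$.

**(iii) The lattice.** The function $\widetilde{1_L}$ is supported on $|c|\le1$, $\|\xi\|\le1$. On $|c|=1$ it equals $1_{\widetilde E(\mathbb Z_p)}$, because the local structure isomorphism holds over $\mathbb Z_p$.

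The polynomial $\theta=c\,\xi(u)$ is a semi-invariant on $\widetilde E$ of weight $\lambda-\kappa$. This weight has degree zero. Let $\Delta$ be any semi-invariant for $M$ on $\widetilde E$, of weight $\mu$. For integers $a$ and $k$, put
$$Z_k(\varphi)=\int_{\widetilde E}\widetilde\varphi\;|\Delta|\,|c|^a\,|\theta|^k .$$
On the support of $\widetilde\varphi$ we have $|\theta|\le C|c|$. So by (ii), the integral converges absolutely for all $\varphi\in\mathcal S$ once $k$ is large in terms of $\Delta$ and $a$.

By (i), $Z_k$ satisfies (E) with the character
$$\chi=\eta\,|\mu+a\lambda+k(\lambda-\kappa)|^{-1},\qquad \eta=\delta_Q^{-1}|{\det}_U|^{-1}|{\det}_{\widetilde E}|^{-1}.$$
We have $\eta(p\cdot\mathrm{Id})=p^{1+\dim V''}$. Put $a_0=\ell-1-\dim V''$ and choose $a=a_0-\deg\mu$. Then $\chi(p\cdot\mathrm{Id})=p^\ell$ for every $k$.

By (iii), $|\theta|\le1$ on the support of $\widetilde{1_L}$, and equality forces $|c|=1$. Dominated convergence gives
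$$\lim_{k\to\infty}Z_k(1_L)=\int_{\widetilde E(\mathbb Z_p)\cap\{|\theta|=1\}}|\Delta|>0 .$$

Now suppose $\tau c_\ell=0$. With $\varphi$ as in Lemma 4,
$$\sigma_\chi(\tau)Z_k(1_L)=Z_k(\tau1_L)=\bigl(1-p^{-\ell}\chi(p\cdot\mathrm{Id})\bigr)Z_k(\varphi)=0 .$$
Hence $\sigma_\chi\in\operatorname{Spec}c_\ell$ for all large $k$.

### Step 3. The dimension

The set of $\chi$ with $\sigma_\chi\in\operatorname{Spec}c_\ell$ is Zariski closed. By (Z), the closure of the characters $|\lambda-\kappa|^{-k}$, for $k$ large, contains the trivial character. So this set contains
$$\eta\,|\lambda|^{-a_0}\,|\mu-(\deg\mu)\lambda|^{-1}$$
for every weight $\mu$ of a semi-invariant on $\widetilde E$.

The map $\mu\mapsto\mu-(\deg\mu)\lambda$ on $\mathfrak X_M(\widetilde E)$ has kernel $\mathbb Z\lambda$. By (1), its image has rank $r$. By (Z), the displayed characters are dense in a coset of an $r$-dimensional torus. Therefore $\dim\operatorname{Spec}c_\ell\ge r$, which completes the proof. ∎
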